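# Optimal limits on inflationary observables in stable $F(R)$ gravity and their comparison with perfect fluid models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the stability of $F(R)$ gravity restricts the primordial spectrum, without the slow-roll approximation. An exact formula decides which perfect fluid models are the Einstein frame of a model with $F'>0$ and $F''>0$. Three limits follow. The spectral index, averaged with Bode's kernel, obeys $\bar n_{\rm s}\ge-1-O(\sqrt r)$ on super-horizon scales. If the scalaron mass squared is also non-negative, then $r\ge\frac34(1-\bar n_{\rm s})^2$ at leading order for a red spectrum, with explicit corrections. Logarithmic oscillations of frequency $\omega$ have amplitude at most of order $\omega^{-3/2}$, and we compute the coefficient. All three are optimal at small $r$, the last for wide bands. General perfect fluid models obey none of them.

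## I. Introduction

The Planck satellite gives the spectral index $n_{\rm s}=0.9649\pm0.0042$ [1], and a combination including ACT gives $0.974\pm0.003$ [2]. The tensor-to-scalar ratio satisfies $r<0.036$ [3], and oscillations in the spectrum are limited to a few percent [4]. These data test $R^2$ inflation [5] and its $F(R)$ generalizations.

Bamba, Nojiri, Odintsov and Sáez-Gómez [6] expressed the slow-roll observables through a perfect fluid and through $F(R)$, and exhibited models fitting the data of that time. Their $F(R)$ expressions evaluate the formulas of Einstein gravity on the Jordan-frame Hubble rate. Later studies use the perturbation equation of the modified theory [7,8]. The function $F(R)$ has been reconstructed from the spectral index [9], constant-roll solutions are known [10], and particular models produce peaks [11]. The closest model-independent work is that of Oikonomou [12], who imposes stability conditions and finds $r\simeq48(1-n_{\rm s})^2/(4-4RF'''/F'')^2$ in slow roll. The running is treated similarly in Ref. [13]. These results concern slow roll or special families of models.

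Here we ask what stability implies for every $F(R)$ model. The conditions $F'>0$ and $F''>0$ exclude a ghost graviton and the Dolgov–Kawasaki instability [8]. They give the scalaron mass the floor
$$m^2=\tfrac13\left(F'/F''-R\right)>-R/3 .$$
For constant mass in de Sitter space, this floor would simply mean $n_{\rm s}>-1$. The difficulty is that the mass may vary arbitrarily fast and is unbounded above, so that no expansion is available.

We use the known identification of the spectrum with a Jost function [14,15]. The dispersion relation for its phase appears in Ref. [15], and we write it in Bode's form [16]. The resonance mechanism for oscillations is due to Ref. [17], and limits on the growth of the spectrum were discussed in Ref. [18]. To our knowledge, the criterion and the bounds derived below are new.

We set $8\pi G_{\rm N}=1$ and use linear perturbation theory with the Bunch–Davies vacuum. A prime denotes the derivative with respect to the argument, and subscripts $N,\tau,y,\ell,\xi$ also denote derivatives. All background functions are smooth, and $C,c$ are positive constants that may change from line to line.

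Section II treats the perfect fluid. Section III derives the $F(R)$ results and compares them with the data, and Sec. IV concludes. Appendix A contains the background algebra, Appendix B the estimates on the modes, Appendix C the proof of the oscillation bound, and Appendix D the proofs of optimality.

## II. Perfect fluid description of the spectrum

### A. Background and mode equation

Consider a flat universe in Einstein gravity with scale factor $\tilde a=e^{\tilde N}$, Hubble rate $\tilde H$ and $\tilde{\mathcal H}=\tilde a\tilde H$. As in Ref. [6], the fluid represents a canonical scalar field, so its perturbations have unit sound speed. We write
$$
3\tilde H^2=\rho,\qquad P=-\rho+f(\rho),\qquad \epsilon\equiv-\frac{\tilde H_{\tilde N}}{\tilde H}=\frac{3f}{2\rho}\equiv3s^2 .\tag{II.1}
$$
In conformal time $\tau$, the curvature perturbation $v/z$ obeys
$$
v_{\tau\tau}+(k^2-U)v=0,\qquad U=\frac{z_{\tau\tau}}{z},\qquad z=\sqrt6\,\tilde a s .\tag{II.2}
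$$
The conservation law $\rho_{\tilde N}=-3f$ gives $s_{\tilde N}/s=\frac32(2s^2-f')$. Differentiating once more, we obtain
$$
\frac{U}{\tilde{\mathcal H}^2}=2+6s^2-\frac92f'+\frac94(2s^2-f')(4s^2-f')+\frac92ff'' .\tag{II.3}
$$

By a *history* we mean a solution that extends back to $\tilde a\to0$ and satisfies
$$0<s\le s_0<1/\sqrt3$$
up to some time $\tau_1$. We put $r_0\equiv48s_0^2$. This is an upper bound on $16\epsilon$, the quantity that equals $r$ in slow roll.

The spectrum $\mathcal P(k)=k^3|v/z|^2/2\pi^2$ is evaluated at a time $\tau_e\ge\tau_1$. Between $\tau_1$ and $\tau_e$ we require only that $z$ be smooth and positive, so $\tau_e$ may be the end of inflation. We define
$$
y=\tau_1-\tau,\qquad y_0=1/\tilde{\mathcal H}(\tau_1),\qquad Y=y+y_0,\qquad \Delta=\tau_e-\tau_1 .
$$
Since $(1/\tilde{\mathcal H})_y=1-3s^2$, we have for $y\ge0$
$$
(1-3s_0^2)\,Y\le1/\tilde{\mathcal H}\le Y .\tag{II.4}
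$$

### B. Reconstruction of perfect fluid models

The scalar spectrum depends only on $z$, and one can solve for the background given $z$ (cf. Ref. [19]). Take $\Delta=0$, fix $y_0$, and prescribe $z(y)>0$ such that, for some $\eta>0$,
$$
z\le CY^{-1-\eta},\qquad |Yz_y/z|\le C .\tag{II.5}
$$
With $b=1/\tilde a$, the background equations are
$$
b_y=\tilde H,\qquad(1/\tilde H)_y=-\tfrac12z^2b,\qquad \tilde H(0)=H_1,\qquad b(0)=H_1y_0 .
$$
As long as $\tilde H\le2H_1$, we have $b\le2H_1Y$ and hence $H_1/\tilde H\ge1-H_1^2\int_0^\infty z^2Y\,dy$. For small $H_1$ the right-hand side exceeds $1/2$. The solution therefore exists for all $y\ge0$, and $s=zb/\sqrt6\le CH_1$. Since $\rho$ is monotonic, $f=2s^2\rho$ is a function of $\rho$.

Thus every such $z$ is realized by a fluid with arbitrarily small $r_0$. For example, $z\propto Y^{1/2-\nu_1}$ with $\nu_1>3/2$ gives
$$
\mathcal P\propto k^3|H^{(1)}_{\nu_1}(ky_0)|^2,\qquad n_{\rm s}\to4-2\nu_1\quad(ky_0\to0).\tag{II.6}
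$$
Every red tilt occurs, however steep.

### C. Averaged spectral index

The local slope of a spectrum can be very large near a narrow dip. We therefore use
$$
\bar n_{\rm s}(k)=1+\frac2{\pi^2}\int_0^\infty\ln\frac{\mathcal P(ke^{\xi})}{\mathcal P(ke^{-\xi})}\,\frac{d\xi}{\sinh\xi}.\tag{II.7}
$$
Integration by parts shows that this is the mean of $n_{\rm s}(ke^\xi)$ with the positive, normalized weight $(2/\pi^2)\ln\coth(|\xi|/2)$. The weight decays as $e^{-|\xi|}$. For a power law, also with constant running, $\bar n_{\rm s}=n_{\rm s}$.

## III. $F(R)$ gravity description of the spectrum

### A. $F(R)$ gravity

We take the action $\frac12\int d^4x\sqrt{-g}\,F(R)$ in vacuum. Let $a=e^N$ be the scale factor, $H$ the Hubble rate, $\mathcal H=aH$, $h=-\dot H/H^2$ and $\Phi=F'(R)$. The field equations are
$$
\Phi R-F=6H^2(\Phi+\Phi_N),\qquad\ddot\Phi-H\dot\Phi+2\dot H\Phi=0,\qquad R=6H^2(2-h).\tag{III.1}
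$$
In the Einstein frame $\tilde a=a\sqrt\Phi$, and Eq. (II.2) holds with $s=-\dot\Phi/(2H\Phi+\dot\Phi)$ [7,8]. It follows that
$$
\frac{\Phi_N}\Phi=-\frac{2s}{1+s},\qquad\mathcal H=(1+s)\tilde{\mathcal H},\qquad s_N=s(1+3s)-h(1+s).\tag{III.2}
$$
The last relation is the second field equation, and it is equivalent to $\epsilon=3s^2$.

We call a history *stable* if $F'>0$ and $F''>0$ up to $\tau_1$. The condition $s>0$ then says that the curvature decreases. We call a stable history *non-tachyonic* if in addition $m^2\ge0$, that is, $RF''\le F'$.

Introduce $\mu=F'/(3H^2F'')$. The relation $R_N=\Phi_N/F''$ becomes
$$
R_N=-\frac{6H^2\mu s}{1+s},\qquad\text{or}\qquad h_N=-2h(2-h)+\frac{\mu s}{1+s}.\tag{III.3}
$$
Eliminating $s_N$ and $h_N$ from $z_{\tau\tau}/z$ (Appendix A) gives the exact identity
$$
\frac U{\mathcal H^2}=6+12s+18s^2-\frac{s^2}{(1+s)^2}-6h(1+2s)-\mu .\tag{III.4}
$$

### B. Consequences of stability

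#### 1. Stable histories

We first show that $h>0$. Since $R=12H^2+6\dot H$ and $(H^2)_N=2\dot H$, we have
$$(e^{4N}\dot H)_N=\tfrac16e^{4N}R_N<0 .$$
If $\dot H\ge0$ at some time, then $\dot H\ge ce^{-4N}$ at all sufficiently early times. Then $H^2$ would vanish at a finite $N$ in the past, which is impossible for a history.

Both $h$ and $\mu$ are thus positive in Eq. (III.4). With Eqs. (II.4) and (III.2), we obtain
$$
U\le\frac{\Lambda}{Y^2}\quad(y\ge0),\qquad\Lambda=\Lambda_{\rm st}\equiv\frac{6(1+s_0)^2(1+2s_0+3s_0^2)}{(1-3s_0^2)^2}.\tag{III.5}
$$

#### 2. Non-tachyonic histories

Now $\mu\ge2(2-h)$. Put $p=1+s$ and $q=s/p-s^2-h$. Equations (III.2) and (III.3) give
$$
s_N=3s^2+p(q+s^2),\qquad h_N\ge2(2-h)(q+s^2).
$$
Wherever $q>0$, we have $s_N>0$ and $h<s/p$. The latter implies $4-2h-1/p\ge(3+2s)/p\ge\max(2,3/p^2)$. Therefore
$$
q_N\le\frac{s_N}{p^2}-h_N\le\frac{3s^2}{p^2}-\Big(4-2h-\frac1p\Big)(q+s^2)\le-2q .
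$$
A positive $q$ would grow without bound towards the past, whereas $h>0$ implies $q<1$. Hence $q\le0$, which means
$$
h\ge\frac s{1+s}-s^2,\qquad s_N\le s^2(4+s).\tag{III.6}
$$
Neither this argument nor the proof of $h>0$ uses the upper bound on $s$.

Equation (III.4) now yields
$$U/\mathcal H^2\le2+12s+18s^2-4h(1+3s)\le2+8s+22s^2+12s^3 .$$
So the inequality in (III.5) holds with the smaller constant
$$
\Lambda=\Lambda_{\rm nt}\equiv\frac{(1+s_0)^2(2+8s_0+22s_0^2+12s_0^3)}{(1-3s_0^2)^2}.\tag{III.7}
$$

In either class we write $\nu_0=\sqrt{\Lambda+1/4}$. Explicitly,
$$
\nu_0=\tfrac52+\tfrac{24}5s_0+O(s_0^2)\quad\text{(stable)},\qquad\nu_0=\tfrac32+4s_0+O(s_0^2)\quad\text{(non-tachyonic)}.
$$

### C. Reconstruction of $F(R)$ gravity models

Conversely, start from a fluid history. Define $\Phi>0$ by $(\ln\Phi)_{\tilde N}=-2s$, and set $a=\tilde a/\sqrt\Phi$. Then Eq. (III.2) holds. Define $R$ by Eq. (III.1) and $\mu$ by Eq. (III.3), so that Eq. (III.4) holds as well.

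If $\mu>0$, both $R$ and $\Phi$ decrease strictly, and $\Phi$ is an increasing function of $R$. The first equation in (III.1) defines $F$ on the range of $R$ traversed, and Appendix A shows that $F'=\Phi$. The history is therefore stable.

In fluid variables, $h=s(1+4s+\frac32f')/(1+s)^2$. Inserting this and Eq. (II.3) into Eq. (III.4), we find
$$
(1+s)^2\mu=4+18s+5s^2+\frac92(1-2s-s^2)f'-\frac94f'^2-\frac92ff'',\qquad s=\sqrt{\frac f{2\rho}} .\tag{III.8}
$$

**Theorem 1.**

(i) A fluid history is the Einstein frame of a stable $F(R)$ history if and only if the right-hand side of Eq. (III.8) is positive throughout.

(ii) Let $z$ satisfy (II.5). If $\sup Y^2U<6$, the histories of Sec. II B are stable for all small $H_1$. If $\sup Y^2U>6$, they are not stable for any small $H_1$.

*Proof.* Part (i) has just been shown. For (ii), we have $|z_N/z|\le|Yz_y/z|\le C$, so $s_N=O(s)$ and $h=O(s)$. Since $1/\mathcal H\le Y$, Eq. (III.4) gives $\mu\ge6-\max(0,\sup Y^2U)-Cs_0$. This proves the first claim. The second follows from Eq. (III.5), because $\Lambda_{\rm st}\to6$ as $H_1\to0$. ∎

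The two fluids of Ref. [6] serve as examples. For the linear form $\tilde H^2=G_0\tilde N+G_1$, the function $f$ is constant and the criterion always holds. For the exponential form $\tilde H^2=G_2e^{\beta\tilde N}+G_3$, with $G_2<0$ and $G_3,\beta>0$, we have $f'=-\beta/3$ and
$$
(1+s)^2\mu=\tfrac14(2-\beta)(8+\beta)+(18+3\beta)s+(5+\tfrac32\beta)s^2 .
$$
As $s\to0$ in the past, this history is stable exactly when $\beta\le2$.

### D. Spectral index and tensor-to-scalar ratio

Let $u$ solve $u_{yy}=(U-k^2)u$ with $u=0$ and $u_y=1$ at $y=-\Delta$. Write $u_y-iku=|u_y-iku|\,e^{-i\theta}$. Then
$$
\theta_y=k-\frac Uk\sin^2\theta,\qquad\theta(-\Delta)=0 .\tag{III.9}
$$
For every stable history, Appendix B proves that
$$
\bar n_{\rm s}(k)=3+\frac4\pi\,\delta(k),\qquad\delta(k)=\lim_{y\to\infty}\left[\theta-k(y+\Delta)\right].\tag{III.10}
$$

Let $\theta_0$ be the corresponding angle for $\sqrt y\,J_{\nu_0}(ky)$, with $\theta_0(0^+)=0$. It solves Eq. (III.9) with $U$ replaced by $\Lambda/y^2$. The asymptotic zeros of $J_{\nu_0}$ give $\theta_0-ky\to-\frac\pi2(\nu_0-\frac12)$.

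For small $y>0$ we have $\theta>\theta_0$. Indeed, $\theta(0)>0$ if $\Delta>0$, while $\theta\simeq ky$ and $\theta_0\simeq ky/(\nu_0+\frac12)$ if $\Delta=0$. Since $U\le\Lambda/y^2$, comparison of the two first-order equations gives $\theta\ge\theta_0$ for all $y>0$. This proves the following result.

**Theorem 2.** For every stable history and every $k>0$,
$$
\bar n_{\rm s}(k)\ge4-2\nu_0-\frac4\pi k\Delta ,\tag{III.11}
$$
where $\nu_0$ is computed from $\Lambda_{\rm st}$, or from $\Lambda_{\rm nt}$ if the history is non-tachyonic.

The last term is exponentially small for modes that leave the horizon well before $\tau_1$. Dropping it, we have
$$
\bar n_{\rm s}\ge-1-\tfrac{48}5s_0-O(s_0^2)\qquad\text{(stable)},\tag{III.12}
$$
$$
r_0\ge\tfrac34(1-\bar n_{\rm s})^2\left[1-O(1-\bar n_{\rm s})\right]\qquad\text{(non-tachyonic, }\bar n_{\rm s}<1).\tag{III.13}
$$

The value $-1$ is optimal. By Theorem 1, the power laws (II.6) with $3/2<\nu_1<5/2$ are stable for all small $H_1$. Hence every index in $(-1,1)$ is realized with arbitrarily small $r_0$. The coefficient $3/4$ is also optimal, and is attained by $F=R^2+{\rm const}$ (Appendix D).

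Equation (III.6) gives a second limit. Suppose that the non-tachyonic conditions persist until $\epsilon=1$, which occurs $\mathcal N$ Jordan-frame $e$-folds after a given time. Integration yields
$$
T(s)\le\mathcal N+T(1/\sqrt3),\qquad T(s)=\frac1{4s}-\frac1{16}\ln\Big(1+\frac4s\Big).\tag{III.14}
$$
Since $T$ decreases, $16\epsilon\ge(3/\mathcal N^2)\left[1-O(\ln\mathcal N/\mathcal N)\right]$ at that time.

### E. Oscillations in the spectrum

Let $\xi=\ln(k/k_*)$, and let $\mathcal P_0=Ae^{(n_0-1)\xi}$ be a reference power law. Choose a real, smooth, compactly supported window $\psi(\xi)$ with $\int\psi^2d\xi=1$. Define
$$
\mathcal A(\omega)=2\left|\int\psi^2\,\frac{\mathcal P}{\mathcal P_0}\,e^{i\omega\xi}d\xi\right|,\qquad M_0=\max_{{\rm supp}\,\psi}\frac{\mathcal P}{\mathcal P_0}.
$$
For the usual template $\mathcal P_0[1+A_{\log}\cos(\omega\xi+\varphi)]$, this returns $A_{\log}$ up to terms that decay faster than any power of $\omega$.

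The mode $k$ resonates at $y=\omega/2k$. We describe the background there by
$$
\nu(y)=\frac12-\frac{yz_y}z,\qquad\bar\nu=\int\psi^2(\xi)\,\nu\Big(\frac\omega{2k}\Big)d\xi .
$$
Slow roll corresponds to $\nu\simeq3/2$.

**Theorem 3.** Consider a stable history with $k_*\Delta\le1$ and $\mathcal P/\mathcal P_0\le Me^{\gamma|\xi|}$ for all $\xi$. For $\omega\ge2$,
$$
\mathcal A(\omega)\le2\sqrt{2\pi}\,M_0\Big(\nu_0^2-\bar\nu^2+\int\psi'^2d\xi\Big)\,\omega^{-3/2}+C\,\frac{\ln^2\omega}{\omega^2}.\tag{III.15}
$$
Here $\nu_0$ is as in Theorem 2. The constant $C$ depends only on $\psi,n_0,M,\gamma$ and $s_0$, and not otherwise on $F$.

The proof is in Appendix C. The oscillating part of $U$ need not be small or periodic, and dropping $\bar\nu^2$ gives a bound free of the background. Every stable history obeys the growth condition for some $M$ and $\gamma$ (Appendix B).

For a window of $L$ $e$-folds, $\int\psi'^2$ can be taken arbitrarily close to $\pi^2/L^2$. Apart from this term, the coefficient is optimal in the stable class as $r_0\to0$, for every $n_0\in(-1,1)$ (Appendix D). General fluids exceed it by an arbitrary factor.

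### F. Comparison with the observations

#### 1. Tensor-to-scalar ratio

Assume that the measured power law persists over the range of the weight in Eq. (II.7), and that $k\Delta$ is negligible. For non-tachyonic models, Eqs. (III.7) and (III.11) then require
$$
r_0\gtrsim9\times10^{-4}\quad(n_{\rm s}=0.9649),\qquad r_0\gtrsim5\times10^{-4}\quad(n_{\rm s}=0.974).
$$
Here $r_0$ refers to the largest value of $16\epsilon$ up to $\tau_1$, which may be chosen several $e$-folds after the pivot scale exits.

Equation (III.14) applies at the pivot itself. For $\mathcal N=60$ it gives $16\epsilon>8\times10^{-4}$. If only $F'>0$ and $F''>0$ are imposed, Eq. (II.6) shows that the measured tilt implies no such floor.

#### 2. Peaks

For stable models with $r_0\le0.036$, Theorem 2 gives $\bar n_{\rm s}>-1.29$. Consider the log-normal peak
$$\ln(\mathcal P/\mathcal P_0)=\max\left(0,\,D-\xi^2/2\sigma^2\right).$$
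At its edge $\xi_0=\sigma\sqrt{2D}$, Eq. (II.7) gives
$$
n_0-\bar n_{\rm s}=\frac{2D}{\pi^2}\int_0^{2\xi_0}\frac\xi{\xi_0}\Big(2-\frac\xi{\xi_0}\Big)\frac{d\xi}{\sinh\xi}\ \ge\ \frac{2D}{\pi^2}\left[\frac{\pi^2}{2\xi_0}-\frac{7\zeta(3)}{2\xi_0^2}\right].
$$
The integral decreases with $\xi_0$, as one sees by rescaling $\xi$.

For the enhancement $e^D=10^7$, typical of primordial black hole models, and for $n_0\le1$, any $\sigma\le1$ gives $\bar n_{\rm s}<-1.41$. Such a peak is impossible in stable $F(R)$ gravity. Polynomially bounded departures from the template far from the peak have exponentially small weight and do not change this conclusion.

#### 3. Oscillations

For small $r_0$, a wide band, $M_0\simeq1$ and $\bar\nu\simeq3/2$, the leading term of Eq. (III.15) is
$$
\mathcal A\le8\sqrt{2\pi}\,\omega^{-3/2}\simeq20\,\omega^{-3/2}.
$$
This is $0.02$ at $\omega=100$ and $6\times10^{-4}$ at $\omega=1000$, while the present limit from the microwave background is $A_{\log}\lesssim0.029$ [4]. We have not evaluated the constant in the remainder, so these two numbers are asymptotic estimates.

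## IV. Conclusions

We have extended the perfect fluid and $F(R)$ descriptions of Ref. [6] beyond slow roll and found that they allow different spectra. Equation (III.8) decides which fluids have a stable $F(R)$ frame.

Stability prevents the spectrum from falling, on average, faster than $k^{-2-O(\sqrt{r_0})}$. It also forces logarithmic oscillations to fade as $\omega^{-3/2}$. With a non-negative scalaron mass squared, the observed red tilt implies a floor on $r_0$ between $5\times10^{-4}$ and $10^{-3}$. A violation of one of these limits would exclude the entire corresponding class of models.

The results assume vacuum $F(R)$ gravity, linear perturbations in the Bunch–Davies state, and inflation with decreasing curvature extending into the past. Additional fields can evade them. We do not claim that the corrections of higher order in $s_0$ are optimal.

## Appendix A: Background identities

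Put $p=1+s$ and $\varsigma=s(1+3s)$. Then $\tilde a_N=\tilde a/p$ and $z_N=\sqrt6\,\tilde a\,w$, where $w=s/p+\varsigma-hp$. From $z_{\tau\tau}=\mathcal H^2[z_{NN}+(1-h)z_N]$ and Eq. (III.3),
$$
\frac{sU}{\mathcal H^2}=w\Big(\frac1p+1-h\Big)+(\varsigma-hp)\Big(\frac1{p^2}+1+6s-h\Big)+2ph(2-h)-\mu s .
$$
The terms in $h^2$ cancel, and those linear in $h$ sum to $-6hs(1+2s)$. Apart from $-\mu s$, the rest is $s(6+12s+18s^2-s^2/p^2)$. This proves Eq. (III.4).

With $x=\Phi_N/\Phi$, the last equation in (III.2) reads $x_N=x(1-x)+h(2+x)$. Differentiating $F=\Phi R-6H^2\Phi(1+x)$ gives
$$
F_N=\Phi R_N+6H^2\Phi\left[x(1-x)+h(2+x)-x_N\right]=\Phi R_N .
$$
Hence $F'=\Phi$, as used in Sec. III C.

## Appendix B: Estimates on the modes and the dispersion relation

We use units with $k_*=1$.

### 1. The potential

For $y>0$, let $W=\Lambda/y^2-U\ge0$ and $\ell=\ln y$. The definition of $\nu$ gives
$$
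y^2W=\nu_0^2-\nu^2+\nu_\ell .\tag{B.1}
$$
Thus $\nu_\ell\ge\nu^2-\nu_0^2$. If $\nu>\nu_0$ somewhere, $\nu$ diverges at a finite larger $\ell$. If $\nu<-\nu_0$ somewhere, it diverges at a finite smaller $\ell$. Both contradict $z>0$, so $|\nu|\le\nu_0$.

Integrating Eq. (B.1), and summing over dyadic intervals where needed, we get
$$
\int_{y_a}^{y_b}y|U|dy\le C\Big(1+\ln\frac{y_b}{y_a}\Big),\qquad\int_{y_a}^\infty|U|dy\le\frac C{y_a},\qquad\int_0^{y_b}y^2|U|dy\le Cy_b .\tag{B.2}
$$
The constant depends only on $\nu_0$.

For any solution $\phi$ of the mode equation, $X=|\phi|+y|\phi_y|$ obeys
$$
|X_y|\le\left(2/y+y|U|+y|k|^2\right)X .\tag{B.3}
$$
Hence, for $|k|\le1$ and fixed $C_1\ge1$, $X$ changes by at most a factor $C|k|^{-c}$ between $y=1$ and $y=C_1/|k|$.

### 2. The regular solution

Set $g_y(k)=e^{iky}(u_y-iku)$, where the subscript on $g$ labels the time. For real $k$,
$$
\partial_yg=\frac U{2ik}\left(e^{2iky}\bar g-g\right),\qquad\partial_y|g|^2=\frac U{2ik}\left(e^{2iky}\bar g^2-e^{-2iky}g^2\right).\tag{B.4}
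$$
Let $K\subset(0,\infty)$ be a compact interval and let $y\ge1$. One $k$-derivative of the first equation produces a source of order $y|U||g|$. Two derivatives produce a source of order $|U|(y^2|g|+y|\partial_kg|)$. Gronwall's inequality and (B.2) then give, on $K$,
$$
|g_y|+y|g_y-g_\infty|+\frac{|\partial_kg_y|}{1+\ln y}+\frac{|\partial_k^2g_y|}y\le C\|g_1\|_{C^2(K)} .\tag{B.5}
$$
In particular, $g_\infty$ is locally Hölder continuous on $(0,\infty)$.

### 3. The Jost function

Since $U$ is integrable, there is a Jost solution $j(y,k)\sim e^{ik(y+\Delta)}$ for ${\rm Im}\,k\ge0$, $k\ne0$ [20]. The function $\mathcal J(k)=j(-\Delta,k)$ is analytic in the upper half-plane and continuous up to the real axis away from $0$. It equals $1+O(1/k)$ at infinity. The vacuum condition and the Wronskian of $j$ and $u$ give
$$
\mathcal P=\frac{k^2|\mathcal J|^2}{4\pi^2z(\tau_e)^2},\qquad\mathcal J=e^{ik\Delta}g_\infty=|\mathcal J|e^{-i\delta}.\tag{B.6}
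$$

By the Volterra equation for $j$ and (B.2), both $e^{-ik(y+\Delta)}j$ and $e^{-ik(y+\Delta)}j_y/ik$ lie within $1/2$ of $1$ for $y\ge C_1/|k|$, if $C_1$ is large. Equation (B.3) then bounds $|j|+|j_y|$ at $y=-\Delta$ by $C|k|^{-c}$ for $|k|\le1$. This gives the growth condition of Theorem 3.

For a lower bound, put $\mathcal D=\partial_y-z_y/z$. If ${\rm Im}\,k>0$, integration by parts gives
$$
\bar{\mathcal J}\,\mathcal Dj(-\Delta)=k^2\|j\|^2-\|\mathcal Dj\|^2 ,
$$
with $L^2$ norms on $(-\Delta,\infty)$. The modulus of the right-hand side is at least
$${\rm dist}\left(k^2,[0,\infty)\right)\|j\|^2\ge|k|\,{\rm Im}\,k\,\|j\|^2 .$$
For $|k|\le1$, the region $y\ge C_1/|k|$ alone gives $\|j\|^2\ge c/{\rm Im}\,k$. For real $k$ we use ${\rm Im}(\bar jj_y)=k$ instead. Therefore $\mathcal J$ has no zeros, and $\ln|\mathcal J|=O(|\ln|k||)$ near $k=0$.

It follows that $\ln|\mathcal J|$ is the Poisson integral of its boundary values. Indeed, the difference extends by odd reflection to a harmonic function on the punctured plane, with at most logarithmic growth at $0$ and limit zero at infinity. Such an odd function vanishes.

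Taking the harmonic conjugate, and using that $|\mathcal J|$ is even on the real axis, we obtain
$$
\delta(k)=\frac1\pi\,{\rm P.V.}\!\int_{-\infty}^{\infty}\ln|\mathcal J(ke^\xi)|\,\frac{d\xi}{\sinh\xi}.
$$
The branch agrees with that in Eq. (III.10), since both are continuous and vanish as $k\to\infty$. With Eq. (B.6) and $\int_0^\infty\xi\,d\xi/\sinh\xi=\pi^2/4$, this proves Eq. (III.10).

## Appendix C: Proof of the bound on oscillations

Set $G_y=g_y/(2\pi z(\tau_e)\sqrt A)$, so that $\mathcal P/\mathcal P_0=k^{3-n_0}|G_\infty|^2$. Let $K=[k_-,k_+]$ contain the support of the window. We may assume that $\omega$ is large, since $\mathcal A\le2M_0\le C$. All constants depend only on the quantities listed in Theorem 3.

### 1. A uniform bound at $y=1$

For real $k$, Eqs. (B.2) and (B.4) give $|G_y|\le C|G_\infty|$ whenever $y\ge1/|k|$. Combining this with Eq. (B.3) and the growth condition, we find
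$$|G_1(k)|\le C\left(|k|+1/|k|\right)^c$$
on the real axis.

The function $G_1$ is entire, of exponential type at most $2+\Delta\le3$. For a fixed large integer $l$, the function $k^lG_1$ is thus polynomially bounded on the real axis. The Phragmén–Lindelöf theorem bounds it by $C(1+|k|)^ce^{3|{\rm Im}\,k|}$ in the whole plane. Cauchy's formula gives $\|G_1\|_{C^2(K)}\le C$. Hence Eq. (B.5) holds for $G$ with a uniform constant.

### 2. Stationary phase

With $\chi=k^{2-n_0}\psi^2$ we have $\mathcal A=2|I|$, where $I=\int\chi|G_\infty|^2k^{i\omega}dk$. By Eq. (B.4),
$$
I=\int\chi|G_1|^2k^{i\omega}dk+\frac1{2i}\int_1^\infty U\,(I_+-I_-)\,dy,
$$
$$
I_+=\int\frac\chi k\,\bar G_y^2\,e^{i\omega\ln k+2iky}dk,\qquad I_-=\int\frac\chi k\,G_y^2\,e^{i\omega\ln k-2iky}dk .
$$
The first term of $I$ is $O(\omega^{-2})$, by two integrations by parts.

For $y\le y_c\equiv\omega/4k_+$, neither phase is stationary on $K$. Two integrations by parts and Eq. (B.5) give $I_\pm=O(y/\omega^2)$. By (B.2), this range contributes $O(\omega^{-2}\ln\omega)$.

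For $y>y_c$, one integration by parts gives $I_+=O(\omega^{-1}\ln y)$. The phase of $I_-$ is stationary at $k_y=\omega/2y$, and
$$
I_-=\sqrt{\frac{2\pi}\omega}\,\big[\chi G_y^2\big](k_y)\,k_y^{i\omega}\,e^{-i\omega-i\pi/4}+O\Big(\frac{\ln y\,\ln\omega}\omega\Big).\tag{C.1}
$$

To prove this, subtract from the amplitude its value at $k_y$ times a fixed smooth cutoff equal to $1$ on $K$. The subtracted piece vanishes unless $k_y\in K$, and ordinary stationary phase applies to it. The remainder vanishes at $k_y$ and has Lipschitz norm $O(\ln y)$. The derivative of the phase has modulus at least $c\,\omega\min(1,|k-k_y|)$, and its second derivative is $O(\omega)$. The region $|k-k_y|<\omega^{-1/2}$ contributes $O(\omega^{-1}\ln y)$. One integration by parts on the complement gives the stated error.

We integrate the errors against $|U|$ using (B.2). On the support of the main term $y$ is comparable to $\omega$, so $G_y=G_\omega+O(1/\omega)$ there. Thus
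$$
\mathcal A=\sqrt{\frac{2\pi}\omega}\left|\int U(y)\,\big[\chi G_\omega^2\big](k_y)\,k_y^{i\omega}\,dy\right|+O\Big(\frac{\ln^2\omega}{\omega^2}\Big).\tag{C.2}
$$
So far, stability has entered only through (B.2).

### 3. Use of the sign

Insert $U=\Lambda/y^2-W$. The first part of the integral equals $(2\Lambda/\omega)\int\chi G_\omega^2k^{i\omega}dk$. It is $O(\omega^{-2}\ln\omega)$ by one integration by parts.

In the second part, $W\ge0$ and $|\chi G_\omega^2|\le\psi^2(M_0+C/\omega)/k_y$. Changing variable to $\xi=\ln k_y$, we obtain
$$
\mathcal A\le2\sqrt{2\pi}\,M_0\,\omega^{-3/2}\int y^2W\psi^2d\xi+C\omega^{-2}\ln^2\omega .
$$
Since $\nu_\ell=-\nu_\xi$, Eq. (B.1) and an integration by parts give
$$
\int y^2W\psi^2d\xi=\nu_0^2+\int\psi'^2d\xi-\int(\nu\psi-\psi')^2d\xi .
$$
The last integral is at least $\left[\int(\nu\psi-\psi')\psi\,d\xi\right]^2=\bar\nu^2$, by the Cauchy–Schwarz inequality. This proves Theorem 3. ∎

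## Appendix D: Optimality

We take $\Delta=0$ throughout.

### 1. The coefficient $3/4$

Impose $\mu=2(2-h)$, which means $RF''=F'$, so that $F$ is proportional to $R^2+{\rm const}$. Equations (III.2) and (III.3) then form an autonomous system for $(s,h)$, with eigenvalues $0$ and $-3$ at the origin. On a center manifold,
$$h=s-2s^2+O(s^3),\qquad s_N=4s^2+O(s^3).$$
The branch $s>0$ is a non-tachyonic history, and we stop it at $s=s_0$. It satisfies $\mathcal N\simeq1/4s$, so it also saturates the leading term of Eq. (III.14).

Equation (III.4) gives $Y^2U=2+12s+O(s_0^2)$. Moreover, $s=s_0[1+o(1)]$ for $Y\le y_0s_0^{-4}$ as $s_0\to0$. Choose $k=s_0^2/y_0$. By (B.2) and Eq. (III.9), the region $Y>y_0s_0^{-4}$ changes $\delta$ by only $O(s_0^2)$.

On the remaining region we compare $\theta$, from above and below, with its value for the potentials $(\nu_1^2-\frac14)/Y^2$, where $\nu_1=\frac32+4s_0\pm o(s_0)$. Their Hankel solutions have $\delta=-\frac\pi2(\nu_1-\frac12)+O(ky_0)$. Hence $1-\bar n_{\rm s}=8s_0[1+o(1)]$, and $r_0/(1-\bar n_{\rm s})^2\to3/4$.

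### 2. The oscillation coefficient

Fix $\nu_1\in(3/2,5/2)$ and $n_0=4-2\nu_1$. Let $c_0=\frac{25}4-\nu_1^2-2\eta$, with $\eta>0$ small enough that $c_0>0$. Let
$$\mathcal K(\vartheta)=\sum_{|l|<J}\left(1-|l|/J\right)e^{il\vartheta}\ge0$$
be the Fejér kernel, and let $S$ be the periodic function of zero mean with $S'=\mathcal K-1$. Define $z$, with fixed $z(0)$, by
$$
\frac12-\frac{Yz_y}z=\nu_1+\frac{c_0}\omega\,S(\omega\ln Y).
$$
Then (II.5) holds, and
$$
Y^2U=6-2\eta-c_0\,\mathcal K(\omega\ln Y)+O(1/\omega).
$$
For large $\omega$, Theorem 1 provides a stable history with this $z$ and arbitrarily small $s_0$. Since $Y^2U$ is bounded uniformly in $\omega$, the growth condition holds uniformly by Appendix B.

As $\omega\to\infty$, both $z$ and $z_y$ converge locally uniformly to their values for the power law (II.6). With the tail estimate in Eq. (B.5), $G_\omega$ converges uniformly on $K$ to the Hankel expression. Choose $A$ to be the amplitude of that power law. Up to $O(y_0)+o(1)$, we then have $M_0=1$, $\bar\nu=\nu_1$ and $G_\omega^2=e^{i\alpha}k^{n_0-3}$, with a constant $\alpha$.

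In Eq. (C.2), $\omega\ln Y=\omega\ln(\omega/2)-\omega\xi+O(y_0)$. The Riemann–Lebesgue lemma selects the first harmonic of $\mathcal K$, and so
$$
\omega^{3/2}\mathcal A=2\sqrt{2\pi}\,c_0\left(1-1/J\right)+O(y_0)+o(1).
$$
Letting in turn $\omega\to\infty$, $y_0\to0$, $J\to\infty$ and $\eta\to0$ gives $2\sqrt{2\pi}\,(\frac{25}4-\nu_1^2)$. This is the coefficient of Eq. (III.15) for $s_0\to0$ and a wide window.

For a general fluid, Sec. II B allows any $c_0>0$ in the same construction. The bounds (B.2), and hence Eq. (C.2), remain valid. The quantity $\omega^{3/2}\mathcal A$ can therefore be made arbitrarily large.
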